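\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\ep{\varepsilon}
\def\om{\omega}
\def\la{\lambda}
\def\x{\mathbf{x}}
\def\z{\mathbf{z}}
\def\p{\mathbf{p}}
\def\e{\mathbf{e}}
\def\dd{\mathsf{d}}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Tracy--Widom fluctuations of ignition fronts]{Tracy--Widom Fluctuations of Fronts in Random Media of Ignition Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K57, 35C07, 35R60, 60K35}
\keywords{ignition front, random media, KPZ fixed point, random traveling wave.}

\begin{abstract}
A flame front moving through a planar random medium is predicted to fluctuate on the scale $t^{1/3}$, with Kardar--Parisi--Zhang statistics. We prove this for an open set of ignition reactions, at a fixed strength of disorder. Arbitrarily close to every homogeneous ignition reaction we construct a random one, with finite range of dependence, such that the fronts of all nearby reactions converge to the KPZ fixed point. In particular, they obey the GOE and GUE Tracy--Widom laws. For a second class of media, with quenched disorder, periodic forcing and an arbitrary heterogeneous background, we find the spreading shape explicitly, prove the Tracy--Widom law, and construct random traveling waves in every direction.
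\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Consider the reaction-diffusion equation in the plane
\begin{equation}\label{main-eqn}
u_t=\Delta u+g(t,\x,u),\qquad \x=(x,y)\in\R^2,
\end{equation}
where $g$ is a random nonlinearity of ignition type. If $g=f(u)$, then the burnt state $1$ invades the cold state $0$ with the speed $c(f)$ of the unique traveling wave (see \cite{ArWe78}). For random $g$ there are three basic questions. Does the front have a deterministic speed? Is there a random counterpart of the traveling wave? How does the front fluctuate around its mean motion?

In one dimension much is known. Transition fronts in space heterogeneous media were constructed by Nolen and Ryzhik \cite{NoRy09} and by Mellet, Roquejoffre and Sire \cite{MeRoSi10}, and the first of these papers also obtains random traveling waves and their speed. W.~Shen and Z.~Shen \cite{ShSh17} proved the corresponding results in time heterogeneous and time random media, and Zlato\v{s} \cite{Zl17} extended both theories to general pure ignition reactions. For spatially mixing media, Nolen \cite{No11} proved a Gaussian invariance principle for the front position on the scale $t^{1/2}$.

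In the plane, deterministic speeds were obtained by Lin and Zlato\v{s} \cite{LiZl19} and by Zhang and Zlato\v{s} \cite{ZhZl22,ZhZl21}, whose results include upper bounds on the fluctuations. It is pointed out in \cite{LiZl19} that analogues of traveling waves are not known to exist in multidimensional random media. The fluctuations are not expected to be Gaussian. Formal arguments and simulations for reaction-diffusion models \cite{PAGEP95}, as well as experiments on burning paper \cite{Mau97}, place flame fronts in the universality class of Kardar, Parisi and Zhang \cite{KPZ86}. The front should thus fluctuate by $t^{1/3}$, be correlated over distances $t^{2/3}$, and obey the Tracy--Widom laws.

Rigorous results of this kind are known for exactly solvable models and some of their relatives, including the KPZ equation itself \cite{Vi20,Wu23}. General growth mechanisms have been treated in limits where the noise or the nonlinearity tends to zero, and the limit is then the KPZ equation (see \cite{HaQu18,AdCh22}). To our knowledge, neither the exponent $1/3$ nor a Tracy--Widom law has been proved for the front of a reaction-diffusion equation in a fixed random medium. That is the purpose of this paper.

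We use the following assumptions, with a fixed ignition temperature $\theta\in(0,1)$.
\begin{itemize}
\item[(H1)] $f:[0,1]\to[0,\infty)$ is Lipschitz, vanishes on $[0,\theta]\cup\{1\}$, and is positive on $(\theta,1)$.
\item[(H2)] $g$ is a nonnegative measurable random function. For each realization it is Lipschitz in $(t,\x,u)$ and vanishes for $u\in[0,\theta]\cup\{1\}$.
\end{itemize}
All solutions take values in $[0,1]$. For $\la\in(0,1)$ the interface location and the arrival time are
\[
\xi_\la(t,x)=\sup\{y: u(t,x,y)\ge\la\},\qquad T_\la(\x)=\inf\{t\geq0:u(t,\x)\ge\la\}.
\]
Fix $\theta_0\in(\theta,1]$. A \emph{spark} is a compactly supported initial datum which is at least $\theta_0$ on a disc large enough to guarantee spreading (see \eqref{AW} below).

Let $\LL(y,s;x,t)$ be the directed landscape of \cite{DOV22}. The KPZ fixed point \cite{MQR21} with initial datum $h_0$ is
\[
\mathfrak h(t,x)=\sup_{y\in\R}\big[h_0(y)+\LL(y,0;x,t)\big].
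\]
We write $\chi_1$ and $\chi_2$ for GOE and GUE Tracy--Widom variables. Recall that $\LL(y,0;x,t)$ has the law of $t^{1/3}\chi_2-(x-y)^2/t$, and that $\mathfrak h(1,0)$ has the law of $2^{-2/3}\chi_1$ when $h_0=0$.

Our main result is the following.

\begin{thm}\label{thm-main}
Suppose {\rm(H1)}, and let $\delta>0$. There are constants $\eta_*,v,\alpha,\beta>0$ and a smooth random field $a(t,\x)$ with the following properties. The field satisfies $|a-1|\le\delta$, has finite range of dependence in $(t,\x)$, and is stationary under a lattice of space-time translations. Let $g$ be any reaction satisfying {\rm(H2)} and
\begin{equation}\label{nbhd}
\big(a(t,\x)-\eta_*\big)f(u)\le g(t,\x,u)\le\big(a(t,\x)+\eta_*\big)f(u).
\end{equation}
For $\la\in(0,1)$, $T\geq1$ and a solution of \eqref{main-eqn}, set
\[
\mathfrak h^T(t,x)=\frac{\xi_\la(Tt,\beta T^{2/3}x)-vTt}{\alpha T^{1/3}},\qquad t>0,\ x\in\R.
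\]
Then the following limits hold as $T\to\infty$, in the sense of finite-dimensional distributions.
\begin{itemize}
\item[\rm(1)] (Front-like data) Let $h_0$ be bounded and Lipschitz, let $C_0\geq 0$, and put $Y^T(x)=\alpha T^{1/3}h_0(\beta^{-1}T^{-2/3}x)$. Suppose that the initial datum is at least $\theta_0$ for $y\le Y^T(x)-C_0$ and vanishes for $y> Y^T(x)+C_0$. Then $\mathfrak h^T\to\mathfrak h$. In particular, an initially flat front satisfies
\[
\frac{\xi_\la(t,0)-vt}{\alpha t^{1/3}}\longrightarrow2^{-2/3}\chi_1\quad\text{in law as }t\to\infty.
\]
\item[\rm(2)] (Sparks) If the initial datum is a spark, then $\mathfrak h^T(t,x)\to\LL(0,0;x,t)$. In particular,
\[
\frac{\xi_\la(t,0)-vt}{\alpha t^{1/3}}\longrightarrow\chi_2\quad\text{in law as }t\to\infty.
\]
\end{itemize}
The field $a$ can alternatively be taken periodic in $t$, with finite range of dependence in $\x$.
\end{thm}

The medium is fixed here, and the only limit is that of large time. The perturbation allowed by \eqref{nbhd} needs no independence or stationarity, and it may depend on $a$. Thus every homogeneous ignition reaction is a limit of reactions that lie in the interior of the KPZ class.

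We next consider media whose background is not close to homogeneous. They consist of a frozen random pattern of fuel which is activated periodically in time. It is convenient to dilate \eqref{main-eqn} to
\begin{equation}\label{scaled-eqn}
u_t=\ep\Delta u+\ep^{-1}g(t,\x,u).
\end{equation}
The flame thickness $\ep$ will be small, but it is fixed.

Call the points of $(\Z+\frac12)^2$ \emph{corners}. Declare them independently \emph{open} with probability $r\in(0,1)$, and \emph{closed} otherwise. Given $w>0$ and $\z\in\Z^2$, the tile $K_\z$ is the square $\z+[-\frac12+w,\frac12-w]^2$ with the open discs of radius $\frac14$ about the closed corners removed. Let $K_\z^+$ be its closed $\frac w2$-neighborhood. Given $\tau,\ell>0$, set
\[
\mathcal A=\bigcup_{n,\z}\,[n\tau+\ell,n\tau+3\ell]\times K_\z,\qquad
\mathcal A^+=\bigcup_{n,\z}\,[n\tau,n\tau+4\ell]\times K^+_\z,
\]
where $n\in\Z$ and $\z\in\Z^2$. Let $f_{\inf}\le f_{\sup}$ satisfy (H1), and let $A\geq1$. We assume
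\begin{itemize}
\item[(H3)] $g$ satisfies (H2). Moreover, $g\ge f_{\inf}$ everywhere, $g\ge Af_{\inf}$ on $\mathcal A$, and $g\le f_{\sup}$ outside $\mathcal A^+$.
\end{itemize}
Outside $\mathcal A^+$ the reaction is arbitrary between $f_{\inf}$ and $f_{\sup}$. For instance, it can be a time heterogeneous reaction as in \cite{ShSh17} or a space heterogeneous one as in \cite{NoRy09}. Write $[\x]$ for a point of $\Z^2$ nearest to $\x$, and define the norm
\[
\DD(x,y)=\begin{cases}\dfrac{|x|+|y|-2\sqrt{r|xy|}}{1-r},& r|x|\le|y|\le r^{-1}|x|,\\[6pt] \max\{|x|,|y|\},&\text{otherwise}.\end{cases}
\]

\begin{thm}\label{thm-tiles}
Given $f_{\inf}$ and $f_{\sup}$, there are $w,\tau,\ell,A,\ep_0>0$ such that the following holds for \eqref{scaled-eqn} whenever $\ep\le\ep_0$ and $g$ satisfies {\rm(H3)}.
\begin{itemize}
\item[\rm(1)] (Spreading shape) For a spark, almost surely $T_\la(\x)=\tau\DD(\x)+o(|\x|)$ as $|\x|\to\infty$.
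\item[\rm(2)] (Fluctuations) For each unit vector $\e=(e_1,e_2)$ with $r|e_1|<|e_2|<r^{-1}|e_1|$ there is $\sigma>0$ such that, for a spark,
\[
\frac{T_\la(R\e)-\tau\DD(\e)R}{\sigma R^{1/3}}\longrightarrow-\chi_2\quad\text{in law as }R\to\infty.
\]
\item[\rm(3)] (Random traveling waves) Let $\{\Upsilon_\z\}_{\z\in\Z^2}$ be measure preserving shifts of the probability space which translate the tiling. Suppose that $g(t+\tau,\x+\z,u;\om)=g(t,\x,u;\Upsilon_\z\om)$ for all $\z\in\Z^2$. Given a unit vector $\e$, let $\p=(p_1,p_2)\in[-1,1]^2$ be the positive multiple of $\e$ with
\begin{equation}\label{curve}
(1-|p_1|)(1-|p_2|)=r|p_1p_2|.
\end{equation}
There are a global-in-time solution $u(t,\x;\om)$ and an integer-valued function $B(\z;\om)$, both measurable in $\om$, such that almost surely
\begin{itemize}
\item[\rm(i)] $u(t+\tau B(\z;\om),\x+\z;\om)=u(t,\x;\Upsilon_\z\om)$ for all $\z\in\Z^2$;
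\item[\rm(ii)] $u\to1$ as $t-\tau B([\x])\to\infty$ and $u\to0$ as $t-\tau B([\x])\to-\infty$, uniformly;
\item[\rm(iii)] $B(\z)=\p\cdot\z+o(|\z|)$.
\end{itemize}
The absolute increments of $B$ along each row are i.i.d.\ Bernoulli variables with mean $|p_1|$, and those along each column are i.i.d.\ Bernoulli variables with mean $|p_2|$.
\end{itemize}
\end{thm}

Part (3) gives a planar version of the random traveling waves of \cite{NoRy09,ShSh17}, with speed $(\tau|\p|)^{-1}$ in the direction $\e$. Except in the axis directions, these waves are not within bounded distance of a moving line. Their roughness exponent is exactly $1/2$, as the KPZ theory predicts.

We now describe the method. A thin flame is well approximated by a moving curve over a bounded time (see \cite{BBS92}). This says nothing about fluctuations, because a small error in each unit of time adds up to an error linear in $t$, which swamps $t^{1/3}$. The error has to be erased as it is made. We achieve this by letting the medium create a lattice of attracting front positions. After each period the front is again near this lattice, with the same tolerance as before. It therefore follows a discrete growth model with an error that is \emph{bounded for all time}, and this property survives perturbations of $g$. The geometry is chosen so that the discrete model is the totally asymmetric exclusion process with parallel update.

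The mechanism is a form of phase locking. Periodic media have been designed before to force a prescribed behavior of fronts, for instance in \cite{Zl17,DiGi21}. The scaling limits of the discrete model are not ours. They are taken from \cite{Jo00,BaRa01,Jo03,DaVi21} and are stated in Section \ref{sec-model}.

We stress what is not proved. Our media are specially constructed, and their dependence on time is used in an essential way. The KPZ prediction for an arbitrary random medium, and in particular for a time independent one, remains open.

The paper is organized as follows. Section \ref{sec-thin} contains the barriers for thin flames, and Section \ref{sec-model} treats the discrete model. In Section \ref{sec-locking} we construct the field $a$ and prove Theorem \ref{thm-main}. Parts (1) and (2) of Theorem \ref{thm-tiles} are proved in Section \ref{sec-tiles}, and part (3) in Section \ref{sec-waves}.

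\section{Thin Flame Estimates}\label{sec-thin}

In this section we compare solutions of \eqref{scaled-eqn} with moving sets over a bounded time. Throughout, $f$ satisfies (H1), $c=c(f)$, $g$ satisfies (H2), and $\ep\le1$. We write $B_\rho(\x)$ for a closed disc.

We recall the spreading theorem of \cite{ArWe78}. Suppose $g\ge f$ everywhere, and let $\kappa\in(\theta,1]$ and $\la<1$. There are $R_0=R_0(f,\kappa)$ and $C=C(f,\kappa,\la)$ such that
\begin{equation}\label{AW}
u(t_0,\cdot)\ge\kappa\ \text{ on }B_{\ep R_0}(\x_0)\quad\Longrightarrow\quad u(t,\x)\ge\la\ \text{ for }t\ge t_0+C(1+|\x-\x_0|).
\end{equation}
For a spark we require the radius $\ep R_0$ that corresponds to $\kappa=\theta_0$ and to the lower bound on $g$ at hand.

\begin{lem}\label{lem-profiles}
Let $\vartheta\in(0,\frac14]$.
\begin{itemize}
\item[\rm(i)] There are $\kappa\in(\theta,1)$, $l>0$ and a decreasing solution of $\psi''+(1-\vartheta)c\psi'+f(\psi)=0$ on $[0,l]$ with $\psi(0)=\kappa$, $\psi'(0)=0$ and $\psi(l)=0$.
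\item[\rm(ii)] For $0<\gamma\le\vartheta\theta/2$ there are $l>0$ and a decreasing solution of $\psi''+(1+\vartheta)c\psi'+f(\psi)=0$ on $[-l,\infty)$ with $\psi(-l)=1$ and $\psi(\zeta)=\gamma+(\theta-\gamma)e^{-(1+\vartheta)c\zeta}$ for $\zeta\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
For a decreasing solution with speed $c'$, the quantity $\Pi=-\psi'$, as a function of $\psi$, solves $\Pi'=c'-f/\Pi$. The traveling wave gives a solution $\Pi_c>0$ on $(0,1)$ with $\Pi_c(\theta)=c\theta$ and $\Pi_c(1-)=0$. As long as $\Pi>0$,
\[
(\Pi-\Pi_c)'=c'-c+\frac{f}{\Pi\,\Pi_c}(\Pi-\Pi_c).
\]
For (i), take $c'=(1-\vartheta)c$ and $\Pi(\theta)\in(c'\theta,c\theta)$. Then $\Pi>0$ on $[0,\theta]$, and $\Pi-\Pi_c$ is negative and decreasing to the right of $\theta$. Hence $\Pi$ vanishes at some $\kappa<1$. Since $f(\kappa)>0$, the orbit reaches $(\kappa,0)$ at a finite value of its argument.

For (ii), take $c'=(1+\vartheta)c$ and $\Pi(\theta)=c'(\theta-\gamma)>c\theta$. Then $\Pi-\Pi_c$ is positive and increasing, so $\Pi$ is bounded away from zero on $[\theta,1]$.
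\end{proof}

The next lemma carries a burnt disc along a path. Note that the disc has the same radius and temperature at the end as at the start.

\begin{lem}\label{lem-lower}
Let $\vartheta$ and $\kappa$ be as in Lemma \ref{lem-profiles}{\rm(i)}. Let $\sigma:[0,P]\to[\sigma_0,\sigma_1]\subset(0,\infty)$ be Lipschitz, let $0<\rho\le\vartheta c\sigma_0P$, and let $\Gamma$ be a Lipschitz path with $|\Gamma'|\le(1-2\vartheta)c\sigma$. Suppose that $g\ge\sigma(t)^2f$ for $\x\in B_{2\rho}(\Gamma(t))$, and that $u(0,\cdot)\ge\kappa$ on $B_\rho(\Gamma(0))$. Then $u(P,\cdot)\ge\kappa$ on $B_\rho(\Gamma(P))$, provided $\ep$ is small in terms of $f,\vartheta,\rho,\sigma_0,\sigma_1$ and the Lipschitz constant of $\sigma$.
\end{lem}

\begin{proof}
Extend $\psi$ by $\kappa$ to the left and by $0$ to the right. Put $R(t)=\frac\rho2(1+t/P)$ and
\[
\underline u=\psi\big(\ep^{-1}\sigma(t)\,[\,|\x-\Gamma(t)|-R(t)\,]\big).
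\]
For small $\ep$, $\underline u$ is supported in $B_{2\rho}(\Gamma(t))$, and $\underline u\le u$ at $t=0$. Where $0<\underline u<\kappa$, the argument of $\psi$ is bounded and $|\x-\Gamma(t)|\ge\rho/2$. There we have
\[
\underline u_t-\ep\Delta\underline u-\ep^{-1}\sigma^2f(\underline u)\le\ep^{-1}\sigma|\psi'|\big[\,|\Gamma'|+R'-(1-\vartheta)c\sigma+O(\ep)\big]\le0,
\]
since $R'\le\vartheta c\sigma/2$. The constants $\kappa$ and $0$ are sub-solutions, the junction at $\kappa$ is $C^1$, and the corner at $0$ is convex. Thus $\underline u\le u$ on $[0,P]$.
\end{proof}

For the opposite bound we normalize $c=1$. Given a speed field $s(t,\x)$, a number $\eta>0$ and a set $O$, let $\mathcal R(O)$ be the set of endpoints $\Gamma(P)$ of Lipschitz paths with $\Gamma(0)\in O$ and $|\Gamma'|\le s(t,\Gamma)+\eta$.

\begin{lem}\label{lem-upper}
Let $c=1$ and $\eta\in(0,\frac14)$, and let $s:[0,P]\times\R^2\to[\frac34,\frac54]$ be Lipschitz. There are $\gamma,\ep_0>0$, depending only on $f,P,\eta$ and the Lipschitz constant of $s$, with the following property. If $\ep\le\ep_0$, $g\le(s+\eta/8)^2f$, and $u(0,\cdot)\le\gamma$ outside a closed set $O$, then $u\le\theta$ on $[0,P]\times(\R^2\setminus\mathcal R(O))$.
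\end{lem}

\begin{proof}
Let $h=P/N$ with $N$ large, $\vartheta=\eta/32$, $\rho=\eta h/24$ and $\gamma=2^{-N-1}\vartheta\theta$. Define increasing closed sets by $O^0=O$ and
\[
O^{k+1}=\{\x:\dist(\x,O^k)\le(s(kh,\x)+\eta/2)h\}.
\]
Using polygonal paths we see that $O^N\subset\mathcal R(O)$ if $N$ is large. It suffices to prove the following step: if $u(kh,\cdot)\le2^k\gamma$ outside $O^k$, then $u\le2^{k+1}\gamma$ outside $O^{k+1}$ for $kh\le t\le(k+1)h$.

Let $\x_0\notin O^{k+1}$, $R=(s(kh,\x_0)+\eta/2)h$ and $\sigma=s(kh,\x_0)+\eta/4$. The disc $B_R(\x_0)$ does not meet $O^k$. For large $N$ we have $g\le\sigma^2f$ on this disc during the time step. Also $R-(1+2\vartheta)\sigma h\ge3\rho$.

Take $\psi$ from Lemma \ref{lem-profiles}(ii) with limit $2^k\gamma$, and extend it by $1$ to the left. Let $\varrho$ be smooth, equal to $|\x-\x_0|$ outside $B_\rho(\x_0)$ and at most $\rho$ inside, with $|\nabla\varrho|\le1$ and $\Delta\varrho\le C/\rho$. Put
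\[
\overline u=\psi\big(\ep^{-1}\sigma\,[R-\rho-(1+2\vartheta)\sigma(t-kh)-\varrho(\x)]\big).
\]
Where $\overline u<1$,
\[
\overline u_t-\ep\Delta\overline u-\ep^{-1}\sigma^2f(\overline u)=\ep^{-1}\sigma^2\big[\vartheta|\psi'|+(1-|\nabla\varrho|^2)\psi''\big]-\sigma|\psi'|\Delta\varrho .
\]
In $B_\rho(\x_0)$ the argument of $\psi$ is at least $\sigma\rho/\ep$, so $\psi''>0$ there. Elsewhere $|\nabla\varrho|=1$. Hence $\overline u$ is a super-solution for small $\ep$. It is at least $2^k\gamma$ everywhere, and for small $\ep$ it equals $1$ on $\partial B_R(\x_0)$ and is at most $2^{k+1}\gamma$ at $\x_0$. The comparison principle in $B_R(\x_0)$ proves the step.
\end{proof}

\section{The Growth Model and Its Scaling Limit}\label{sec-model}

In this section we introduce the discrete model that the fronts will follow. A \emph{profile} is a function $H:\Z\to\Z$ with $|H(j+1)-H(j)|=1$. We consider profiles $H_n$ with $H_n(j)\equiv n+j\pmod 2$, evolving by
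\begin{equation}\label{rule}
H_{n+1}(j)=\max\big\{H_n(j)+1-2\om_n(j),\ H_n(j-1),\ H_n(j+1)\big\}.
\end{equation}
Every site moves up by one, except that a local maximum with $\om_n(j)=1$ moves down by one. Given the past, the coins $\om_n(j)\in\{0,1\}$ at the local maxima are independent and equal $0$ with probability $q\in(0,1)$. The main result of the section is

\begin{thm}\label{thm-model}
There are $\alpha_0,\beta_0>0$ such that the rescaled height
\[
\frac{H_{\lfloor Tt\rfloor}(\lfloor\beta_0T^{2/3}x\rfloor)-\sqrt q\,Tt}{\alpha_0T^{1/3}}
\]
converges in finite-dimensional distributions as $T\to\infty$ in the following two cases. If $H_0(j)=\alpha_0T^{1/3}h_0(\beta_0^{-1}T^{-2/3}j)+O(1)$ with $h_0$ bounded and Lipschitz, the limit is $\mathfrak h(t,x)$. If $H_0(j)=-|j|$, the limit is $\LL(0,0;x,t)$.
\end{thm}

This is a consequence of known results on last passage percolation (compare \cite{CLW16}), and we include the reduction. The function $n-H_n$ is the height function of the exclusion process with parallel update: each local minimum rises by $2$ with probability $1-q$.

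Call the points $(j,k)\in\Z^2$ with $j+k$ even \emph{cells}, with column $j$ and level $k$. Let $\mathsf t(j,k)$ be the first $n$ with $n-H_n(j)\ge k$. For $k>-H_0(j)$ we have
\[
\mathsf t(j,k)=\max_\pm\mathsf t(j\pm1,k-1)+W(j,k),
\]
where the $W(j,k)$ are independent and $\P(W=m)=(1-q)q^{m-1}$ for $m\ge1$. Attach such a weight to every cell. Let $G(\mathsf c',\mathsf c)$ be the largest total weight of a path from the cell $\mathsf c'$ to the cell $\mathsf c$ with steps $(\pm1,1)$. Then, for $k>-H_0(j)$,
\begin{equation}\label{lpp}
H_n(j)\le n-k\iff\max_{j'}G\big((j',2-H_0(j')),(j,k)\big)\le n.
\end{equation}
Put $\mu=2/(1-\sqrt q)$. We use three facts.
\begin{itemize}
\item[(F1)] (\cite{Jo00}) Let $G[i,i']=G((0,2),(i-i',i+i'))$ and $F(i,i')=(i+i'+2\sqrt{q\,ii'})/(1-q)$. If $i,i'\to\infty$ and $i/i'$ converges in $(0,\infty)$, then $i^{-1/3}(G[i,i']-F(i,i'))$ converges in law to a positive multiple of $\chi_2$.
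\item[(F2)] (\cite{DaVi21}) There are $b_1,b_2>0$ such that, if $\mathsf c_N(x,t)$ is a cell nearest to $(b_1N^{2/3}x,2Nt)$, then
\[
\LL_N(y,s;x,t)=\frac{G(\mathsf c_N(y,s),\mathsf c_N(x,t))-\mu N(t-s)}{b_2N^{1/3}}
\]
converges in law to $\LL$, uniformly on compact subsets of $\{s<t\}$.
\item[(F3)] (\cite{BaRa01,Jo03}) The point-to-line quantity $\sup_y\LL_N(y,0;0,1)$ converges in law.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-model}]
Set $N=T/\mu$, $\alpha_0=2b_2\mu^{-4/3}$ and $\beta_0=b_1\mu^{-2/3}$. Fix $(t,x)$ and $z\in\R$. In \eqref{lpp} take $n=\lfloor Tt\rfloor$, $j=\lfloor\beta_0T^{2/3}x\rfloor$ and $k=2Nt-z\alpha_0T^{1/3}+O(1)$. Then
\[
n-k=\sqrt q\,Tt+z\alpha_0T^{1/3}+O(1).
\]
In the first case, for $j'=b_1N^{2/3}y$, the passage time in \eqref{lpp} equals
\[
n+b_2N^{1/3}\big[h_0(y)-z+\LL_N(y,s';x,t')\big]+O(1),
\]
where $s'$ and $t'-t$ are $O(N^{-2/3})$ uniformly in $y$. By (F2), the maximum of the bracket over $|y|\le R$ converges to $\max_{|y|\le R}[h_0(y)+\LL(y,0;x,t)]-z$. This holds jointly for finitely many triples $(t,x,z)$.

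It remains to discard $|y|>R$. Moving the starting cell down to a fixed level $-CN^{1/3}$ only increases the passage time. Let $\widehat G(y,x)$ be the passage time from position $y$ on that level to position $x$ on the level $k$, centered by $n$ and divided by $b_2N^{1/3}$. For $y\ge R\ge x$, a path from $y$ to $x$ meets a path from $R$ to $R$. Hence
\[
\sup_{y\ge R}\widehat G(y,x)\le\sup_{y}\widehat G(y,R)-\widehat G(R,R)+\widehat G(R,x).
\]
The first two terms are tight, uniformly in $R$, by (F3), (F2) and translation invariance. The last converges in law to $t^{1/3}\chi_2-(R-x)^2/t$ plus a constant independent of $R$. So the left side tends to $-\infty$ in probability as $N\to\infty$ and then $R\to\infty$. The range $y\le-R$ is symmetric. This proves the first case.

If $H_0(j)=-|j|$, the maximum in \eqref{lpp} is attained at $j'=0$, and (F2) applies directly.
\end{proof}

\section{Locking of Fronts in Weakly Heterogeneous Media}\label{sec-locking}

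In this section we prove Theorem \ref{thm-main}. Its statement is unchanged by dilations of $t$ and $\x$. We may therefore assume $c(f)=1$ and work with \eqref{scaled-eqn} for a small fixed $\ep$. We also assume $\delta\le\frac12$, and set $\delta_1=\delta/3$ and $\nu=\frac1{20}$.

\subsection{Construction of the Medium}

Each time period has two phases. In the first the medium is homogeneous, and neighboring columns of the front interact by Huygens' principle. In the second the front is pushed to a lattice position in each column and is held back between the columns. We use the moving coordinate $z=y-t$.

Choose smooth functions $V_0,V_1:[-1,1]\to[-1,1]$, both equal to $\sin\pi z$ near $z=\pm1$. We require that $V_i<0$ on $(-1,\zeta_i)$ and $V_i>0$ on $(\zeta_i,1)$, where $\zeta_0=-\frac14$ and $\zeta_1=\frac14$. Fix $T_1\ge20$ so large that the time-$T_1$ map $\Phi_i$ of $z'=V_i(z)$ satisfies
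\begin{equation}\label{flow}
\Phi_i(\zeta_i+\tfrac18)\ge1-\tfrac\nu2,\qquad\Phi_i(\zeta_i-\tfrac18)\le-1+\tfrac\nu2,\qquad i=0,1.
\end{equation}
The maps $\Phi_i$ are increasing and fix $\pm1$. Set
\[
L=1000\,(T_1/\delta_1+4),\qquad w=L/100,\qquad S=L^2+\tfrac14,
\]
so that $S-\sqrt{S^2-L^2}=\frac12$. Choose $Q\in[T_1/\delta_1+2,T_1/\delta_1+4]$ such that the period $P=S+Q$ is an odd integer. Let $\varphi:\R\to[0,1]$ be smooth and $P$-periodic, vanishing on a neighborhood of $[0,S]$, with $\delta_1\int_0^P\varphi=T_1$. Let $\phi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

Let $\om_{n,j,m}$, for $m\equiv n+j\pmod2$, be independent fair coins with values in $\{0,1\}$. Define
\[
V_{n,j}(z)=V_{\om_{n,j,m}}(z-m)\qquad\text{for }|z-m|\le1,\ m\equiv n+j \pmod 2,
\]
and, for $nP\le t\le(n+1)P$,
\[
s(t,x,y)=1+\delta_1\varphi(t)\Big[-1+\sum_j\phi(x-jL)\big(1+V_{n,j}(y-t)\big)\Big],\qquad a=s^2.
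\]
The bracket lies in $[-1,1]$. It equals $V_{n,j}$ at $x=jL$, is at most $V_{n,j}$ for $|x-jL|\le L/2$, and equals $-1$ when $\dist(x,L\Z)\ge2$.

The field $a$ is smooth with bounded derivatives, and $|a-1|\le\delta$. Each coin affects a bounded region of space-time. The law of $a$ is invariant under the translations $(P,0,P+1)$, $(0,L,1)$ and $(0,0,2)$.

For the time periodic version, take instead $\om_{n,j,m}=\widetilde\om_{j,nP+m}$ with independent fair coins $\widetilde\om$. Then $a$ is $P$-periodic in $t$.

In both versions we run \eqref{rule} with
\begin{equation}\label{coins}
\om_n(j)=\om_{n,j,H_n(j)}.
\end{equation}
Since $nP+H_n(j)$ is strictly increasing in $n$, no coin is used twice. Hence $H_n$ has the law described in Section \ref{sec-model}, with $q=\frac12$. This evolution preserves the order of profiles. Indeed, two profiles of the same parity either agree at $j$ and use the same coin, or differ there by at least $2$.

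\subsection{The Front Follows the Growth Model}

Given the profiles $H_n$, let $O_n$ be the union over $j$ of the closed sets
\[
\{|x-jL|\le w,\ y-nP\le H_n(j)+\nu\}\quad\text{and}\quad\{|x-jL|\le L/2,\ y-nP\le H_n(j)-10\}.
\]
We call these the high and low parts of column $j$. Given $\kappa$ and $\rho$, we say that a site $(j,m)$ with $m\equiv n+j\pmod2$ is \emph{lit at step $n$} if $u(nP,\cdot)\ge\kappa$ on $B_\rho(jL,nP+m-\nu)$.

\begin{thm}\label{thm-locking}
There are $\kappa\in(\theta,1)$ and $\rho,\eta_*,\ep_0>0$ such that the following holds for all values of the coins, all $\ep\le\ep_0$, and all $g$ satisfying {\rm(H2)} and \eqref{nbhd}.
\begin{itemize}
\item[\rm(i)] If $(j,m)$ is lit at step $n$, then $(j,m+1-2\om_{n,j,m})$ and $(j\pm1,m)$ are lit at step $n+1$.
\item[\rm(ii)] If $u(0,\cdot)=0$ outside $O_0$, then for all $n\ge1$,
\[
u(t,\x)\le e^{-\dist(\x,O_n)}\qquad\text{for }(n-1)P\le t\le nP.
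\]
\end{itemize}
\end{thm}

Fix $\eta>0$ with $\eta P\le\frac1{100}$. We take it so small that, over the second phase $[nP+S,(n+1)P]$, the solutions of
\begin{equation}\label{ode}
z'=\delta_1\varphi(t)V_{n,j}(z)\pm\eta
\end{equation}
stay within $\nu/4$ of those for $\eta=0$ with the same initial value. For $\eta=0$, the second phase acts on $[m-1,m+1]$ by $z\mapsto m+\Phi_{\om_{n,j,m}}(z-m)$.

Let $\mathcal R_n$ be the reachable set $\mathcal R(O_n)$ of Section \ref{sec-thin} for the time interval $[nP,(n+1)P]$. The following geometric lemma is where the errors are erased.

\begin{lem}\label{lem-geometry}
The $\frac\nu4$-neighborhood of $\mathcal R_n$ and the $1$-neighborhood of $O_n$ are contained in $O_{n+1}$.
\end{lem}

\begin{proof}
The second claim holds because $P\geq100$ and $H_n(j)$ changes by one when $n$ or $j$ does. For the first, consider a path which starts in $O_n$ and has speed at most $s+\eta$.

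\emph{First phase.} Here $s=1$. If $x$ changes by $X$, then $z$ increases by at most
\[
\sqrt{(1+\eta)^2S^2-X^2}-S\le0.01-0.49\,(X/L)^2.
\]
Let $(x_1,z_1)$ be the position at the end of this phase. Let $jL$ be a point of $L\Z$ nearest to $x_1$, and put $m=H_n(j)$. Suppose that the path starts in column $j+i$. Then $|X|\ge(|i|-1)L$ and $H_n(j+i)\le m+|i|$. Since $|i|+0.06-0.49(|i|-1)_+^2\le2$ for all $i$,
\begin{equation}\label{crude}
z_1\le m+2,
\end{equation}
and $z_1\le m-8$ if the path starts in a low part.

Suppose now that $|x_1-jL|\le w$ and that the path starts in a high part. If $i=0$, then $z_1\le m+0.06$. If $i\ne0$, then $|X|\ge(|i|-0.02)L$, and so
\[
z_1\le H_n(j+i)+0.06-0.49(|i|-0.02)^2\le H_n(j+i)-|i|+0.6.
\]
If $j$ is a local maximum of $H_n$, then $H_n(j+i)\le m+|i|-2$ for $i\ne0$. Therefore, whenever $|x_1-jL|\le w$,
\begin{equation}\label{fine}
z_1\le m+1,\qquad\text{and}\qquad z_1\le m+\tfrac18\ \text{ if $j$ is a local maximum}.
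\end{equation}

\emph{Second phase.} Here $x$ changes by at most $2Q\le w/5$, and $z'\le s-1+\eta$. Let $(x_2,z_2)$ be the final position. Now let $jL$ be nearest to $x_2$, and put $m=H_n(j)$.

If $|x_2-jL|\ge w/2$, the path stays at distance at least $2$ from $L\Z$. Thus $z$ drops by at least $T_1-\eta Q\ge19$. By \eqref{crude}, applied in column $j$ or $j\pm1$, we get $z_2\le m-16$. Since $H_{n+1}\ge m-2$ in these three columns, the $\frac\nu4$-disc about the endpoint lies in the low parts of $O_{n+1}$.

If $|x_2-jL|<w/2$, then \eqref{fine} applies, and $z$ is a sub-solution of \eqref{ode} with the plus sign. If $j$ is a local maximum and $\om_{n,j,m}=1$, then $z_1\le m+\zeta_1-\frac18$, and \eqref{flow} gives $z_2\le m-1+\frac34\nu$. In all other cases $z_1\le m+1$ gives $z_2\le m+1+\frac14\nu$. In each case $z_2\le H_{n+1}(j)+\frac34\nu$. So the $\frac\nu4$-disc about the endpoint lies in the high part of column $j$ of $O_{n+1}$.
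\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-locking}]
Take $\eta_*=\eta/8$. Then \eqref{nbhd} gives $(s-\eta/8)^2f\le g\le(s+\eta/8)^2f$.

(i) We apply Lemma \ref{lem-lower} with $\vartheta=\eta/8$ and $\sigma(t)=s(t,\Gamma(t))-\eta/4$. This determines $\kappa$. If $\rho$ is small, the lemma applies to every path with speed at most $s-\eta$. So it suffices to join the centers of the relevant discs by such paths.

For the site in the same column, move vertically with speed $s-\eta$. After the first phase,
\[
z=m-\nu-\eta S\ge m-\tfrac18=m+\zeta_0+\tfrac18.
\]
In the second phase $z$ solves \eqref{ode} with the minus sign. By \eqref{flow}, it ends above $m+1-\nu$ if $\om_{n,j,m}=0$. In any case it ends above $m-1-\nu$.

For the sites $(j\pm1,m)$, move during the first phase along a straight line, with speed $1-\eta$, to the line $x=(j\pm1)L$. On arrival,
\[
z\ge m-\nu-\tfrac12-2\eta S\ge(m-1)+\tfrac38.
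\]
Here $m-1$ has the parity of $n+j\pm1$, and $\frac38\ge\zeta_i+\frac18$ for both $i$. Moving vertically with speed $s-\eta$ in the second phase, we end above $m-\nu$ whatever the coin is.

In all cases the path passes through the desired center during the second phase. We stop it there.

(ii) Let $\gamma\le1$ be given by Lemma \ref{lem-upper}. We show by induction on $n\ge1$ that
\begin{equation}\label{tail}
u(t,\x)\le\gamma e^{-\dist(\x,O_n)}\qquad\text{for }\x\notin O_n,\ (n-1)P\le t\le nP.
\end{equation}
Suppose this holds for all smaller indices. Then $u(kP,\cdot)\le\gamma$ outside $O_k$ for $0\le k<n$. By Lemma \ref{lem-upper}, the reaction vanishes outside $\mathcal R_k$ during $[kP,(k+1)P]$.

Let $\x\notin O_n$ and $D=\dist(\x,O_n)$. By Lemma \ref{lem-geometry}, $\x$ is at distance at least $D+\nu i/4$ from $\mathcal R_{n-i}$ for $1\le i\le n$, and at least $D+n$ from $O_0$. The heat kernel of $\ep\Delta$ at time $t$ has mass $e^{-R^2/(4\ep t)}$ outside a disc of radius $R$. Duhamel's formula therefore gives
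\[
u(t,\x)\le\Big(1+\frac{2P\max f}\ep\Big)\sum_{i\ge1}\exp\Big(-\frac{(D+\nu i/4)^2}{4\ep iP}\Big)\le\gamma e^{-D}
\]
for small $\ep$, independently of $n$. This is \eqref{tail}. On $O_n$ the claim of (ii) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $\ep\le\ep_0$ so small that \eqref{AW}, with the lower bound $g\ge f/4$, applies to discs of radius $\rho$ at level $\kappa$. Set
\[
v=1+\sqrt q/P,\qquad\alpha=\alpha_0P^{-1/3},\qquad\beta=\beta_0LP^{-2/3}.
\]

(1) For large $T$ choose a profile $H_0$ with $H_0(j)\equiv j \pmod 2$ and $H_0(j)=Y^T(jL)+O(1)$. There are integers $n_0,k_\pm\geq0$, independent of $T$, $g$ and the coins, with two properties. First, the initial datum vanishes outside the set $O_0$ built from $H_0+2k_+$. Second, by \eqref{AW}, all sites $(j,H_0(j)+n_0-2k_-)$ are lit at step $n_0$.

Let $H^\pm_n$, $n\ge n_0$, solve \eqref{rule} and \eqref{coins} with $H^\pm_{n_0}=H_0+n_0\pm2k_\pm$. Since the evolution preserves order, $H^-_n\le H_n^+$, and $H_n^+$ lies above the profile started at step $0$ from $H_0+2k_+$. By Theorem \ref{thm-locking}(i) and \eqref{rule}, all sites $(j,H_n^-(j))$ are lit at step $n$.

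We use \eqref{AW}, starting from a site lit a bounded number of steps earlier, and Theorem \ref{thm-locking}(ii). They give a deterministic $C_\la$ such that
\begin{equation}\label{sandwich}
nP+H^-_n(j)-C_\la\le\xi_\la(t,x)\le nP+H^+_n(j)+C_\la
\end{equation}
whenever $n$ is large, $nP\le t\le(n+1)P$ and $|x-jL|\le L/2$.

The processes $H^+$ and $H^-+2(k_++k_-)$ have the same law. So the nonnegative variable $H_n^+(j)-H_n^-(j)$ has mean $2(k_++k_-)$ for all $n$ and $j$. By \eqref{sandwich}, $\xi_\la(t,x)-nP-H_n^-(j)$ is bounded in $L^1$. Theorem \ref{thm-model}, with $T/P$ in place of $T$, now gives the result.

(2) Take $H_0(j)=-|j|$, and choose $k_+$ as before. By \eqref{AW} we can choose $n_0$ and $k_-$ so that the single site $(0,n_0-2k_-)$ is lit at step $n_0$. Define $H^\pm$ as above. In the cone $|j|\le n-n_0$, the maximum in \eqref{rule} that defines $H_n^-(j)$ is attained by a term from within the cone. Hence the sites $(j,H^-_n(j))$ in this cone are lit, and \eqref{sandwich} holds for $|j|\le n/2$. We conclude as in (1).
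\end{proof}

\section{Fronts in Periodically Activated Tilings}\label{sec-tiles}

In this section we prove parts (1) and (2) of Theorem \ref{thm-tiles}. Throughout, we assume (H3) and consider \eqref{scaled-eqn}.

Let $c_{\inf}=c(f_{\inf})$, and choose $M\ge1$ with $1+f_{\sup}(u)/u\le M$ on $(0,1]$. We fix the parameters in the following order:
\[
\tau=\frac1{20M},\qquad w=\min\Big\{\frac1{100},\frac{c_{\inf}\tau}{24}\Big\},\qquad\ell=\min\Big\{\frac\tau8,\frac w{8M}\Big\},\qquad A=1+\frac4{c_{\inf}^2\ell^2}.
\]
Make $\Z^2$ into a graph by joining nearest neighbors, and by adding both diagonals of every unit square whose center is an open corner. Let $\dd$ be the graph distance.

Let $\kappa$ be given by Lemma \ref{lem-profiles}(i) for $f_{\inf}$ and $\vartheta=\frac14$, and put $\rho=\min\{w/2,c_{\inf}\ell/4\}$. We say that $\z$ is \emph{lit at step $n$} if $u(n\tau+2\ell,\cdot)\ge\kappa$ on $B_\rho(\z)$. The main result of this section says that the flame crosses exactly one edge of the graph in each period.

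\begin{thm}\label{thm-graph}
The following holds for all small $\ep$ and every configuration of the corners.
\begin{itemize}
\item[\rm(i)] If $\z$ is lit at step $n$, then its neighbors in the graph are lit at step $n+1$.
\item[\rm(ii)] Let $N:\Z^2\to\Z$ satisfy $|N(\z)-N(\z')|\le\dd(\z,\z')$. There is a super-solution $U^N$ on $\R\times\R^2$ which equals $1$ on $K_\z^+$ for $t\ge\tau N(\z)$. Moreover, $U^N(t,\x)\to0$ as $t-\tau N([\x])\to-\infty$, uniformly in $N$ and in the configuration.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $\z'$ be a neighbor of $\z$. Divide the segment from $\z$ to $\z'$ into three parts, at the two points whose $\ell^\infty$ distance from $\z$ and from $\z'$, respectively, is $\frac12-2w$. The $w$-neighborhoods of the outer parts lie in $K_\z$ and $K_{\z'}$, and these parts have length at most $1$. The middle part has length at most $6w$.

Traverse the first part during $[n\tau+2\ell,n\tau+3\ell]$ and the last during $[(n+1)\tau+\ell,(n+1)\tau+2\ell]$. The speed needed is at most $1/\ell\le\frac12\sqrt A\,c_{\inf}$. Traverse the middle part in the remaining time, with speed at most $12w/\tau\le\frac12c_{\inf}$. Now apply Lemma \ref{lem-lower} three times, with $\sigma=\sqrt A$, $1$ and $\sqrt A$.

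(ii) Choose a set $E_\z\subset K^+_\z$ of at most $C\ep^{-2}$ points such that each point of $K_\z^+$ is within $\ep$ of $E_\z$. We let $E_\z-\z$ depend only on the shape of $K_\z$. Define $U^N=\min\{1,\Sigma\}$, where
\[
\Sigma(t,\x)=\sum_{\z:\,\tau N(\z)\le t}\ \sum_{\x'\in E_\z}\exp\Big(2+\frac{M(t-\tau N(\z))-\sqrt{|\x-\x'|^2+\ep^2}}\ep\Big).
\]
Each exponential is a super-solution of $u_t=\ep\Delta u+\ep^{-1}(M-1)u$. Also $\Sigma\ge1$ on $K^+_\z$ for $t\ge\tau N(\z)$.

If $k=\dd(\z,\z')$, then
\begin{equation}\label{tile-dist}
\dist(K^+_\z,K^+_{\z'})\ge w\ \text{ for }k=1,\qquad\dist(K^+_\z,K^+_{\z'})\ge k/10\ \text{ for }k\ge2.
\end{equation}
Indeed, two tiles that meet diagonally at a closed corner are at least $\sqrt2/4$ apart, and $k=2$ for them. If $l=|\z-\z'|_\infty\ge2$, the distance is at least $l-1$, while $k\le2l$. At most $(2k+1)^2$ sites lie at graph distance $k$ from a given one. Since $M\tau=\frac1{20}$, the series converges locally uniformly with its derivatives between the times $n\tau$. At those times it jumps upward.

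Outside $\mathcal A^+$ we have $g\le(M-1)u$, so $U^N$ is a super-solution there. Let $\x\in K^+_{\z'}$ and $n\tau\le t\le n\tau+4\ell$. If $N(\z')\le n$, then $U^N=1$. If $N(\z')>n$, each $\z$ in the sum satisfies $n-N(\z)\le k-1$, where $k=\dd(\z,\z')\geq1$. Hence $M(t-\tau N(\z))$ is at most $w/2$ for $k=1$, and at most $k/20$ for $k\ge2$. By \eqref{tile-dist},
\[
\Sigma(t,\x)\le C\ep^{-2}\Big(e^{-w/(2\ep)}+\sum_{k\ge2}k^2e^{-k/(20\ep)}\Big)\le\theta
\]
for small $\ep$. The reaction then vanishes at $\Sigma$, so $U^N$ is a super-solution on $\mathcal A^+$ as well.

Finally, let $t\le\tau(N([\x])-K)$ with $K\geq2$. Only sites with $k=\dd(\z,[\x])\ge K$ contribute. For them $M(t-\tau N(\z))\le k/20$ and $\dist(\x,K_\z^+)\ge k/10-1$. Thus $\Sigma(t,\x)\to0$ uniformly as $K\to\infty$.
\end{proof}

The distance $\dd$ is a form of the Bernoulli matching model studied in \cite{Se97,MaNe05,BEGG16}. We recall its structure. Write $\e_1,\e_2$ for the coordinate vectors and $\mathbf1=\e_1+\e_2$. Consider the recursion
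\begin{equation}\label{rec}
D(\z+\mathbf1)=1+\begin{cases}\min\{D(\z+\e_1),D(\z+\e_2),D(\z)\},&\z+\frac12\mathbf1\text{ open},\\ \min\{D(\z+\e_1),D(\z+\e_2)\},&\z+\frac12\mathbf1\text{ closed}.\end{cases}
\end{equation}
Suppose that the increments $(I,J)$ of $D$ along the bottom and left sides of the square lie in $\{0,1\}^2$. The increments along the top and right sides are then given by
\begin{equation}\label{local}
\begin{gathered}
(0,0)\mapsto(1,1),\qquad(1,0)\mapsto(1,0),\qquad(0,1)\mapsto(0,1),\\
(1,1)\mapsto(0,0)\ \text{ if open},\qquad(1,1)\mapsto(1,1)\ \text{ if closed}.
\end{gathered}
\end{equation}
In every case $D$ changes by at most one along each edge of the graph in this square.

Solve \eqref{rec} in the first quadrant with $D(m,0)=m$ and $D(0,n)=n$, and do the same in the other quadrants by reflection. The result changes by at most one along each edge, and each of its values is the length of a path from $0$. So it equals $\dd(0,\cdot)$. Consequently, when $\z\le\z'$ coordinatewise, $\dd(\z,\z')$ is attained by a path with steps $\e_1$, $\e_2$ and $\mathbf1$. Sepp\"al\"ainen's shape theorem \cite{Se97} therefore gives
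\begin{equation}\label{shape}
\dd(0,\z)=\DD(\z)+o(|\z|)\quad\text{almost surely}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-tiles}{\rm(1)} and {\rm(2)}]
For a spark, \eqref{AW} shows that $0$ is lit at some deterministic step. If $N=\dd(0,\cdot)-K$ with $K$ large, then $U^N(0,\cdot)=1$ on the support of the spark. Theorem \ref{thm-graph} and \eqref{AW} give a deterministic $C_\la$ with
\begin{equation}\label{arrival}
|T_\la(\x)-\tau\,\dd(0,[\x])|\le C_\la\qquad\text{for all }\x.
\end{equation}
Together with \eqref{shape}, this proves (1).

For (2), assume by symmetry that $e_1,e_2>0$. Let $D=\dd(0,\cdot)$ in the first quadrant, and let $D(m,n)=m_++n_+$ elsewhere. Put
\[
H_k(j)=\max\{m+n:\ m-n=j,\ D(m,n)\le k\}-k.
\]
Then $H_0(j)=-|j|$. By \eqref{rec}, $H_k$ obeys \eqref{rule}, where the coin equals $0$ if the corner northeast of the highest site in the column is open. A site $\z$ at a local maximum has $D(\z)=k$, so this corner has not been used earlier. Thus $H_k$ is the model of Section \ref{sec-model} with $q=r$. For $k\ge\max\{m,n\}$ and $m,n\geq0$, \eqref{lpp} gives
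\[
\P\big(\dd(0,(m,n))>k\big)=\P\big(G[k+1-n,k+1-m]\le k\big).
\]

Take $(m,n)=[R\e]$ and $k=\lfloor R\,\DD(\e)+zR^{1/3}\rfloor$. A direct computation gives
\[
\DD(\e)-e_1=\frac{(\sqrt{e_2}-\sqrt{re_1})^2}{1-r}>0,\qquad\DD(\e)-e_2=\frac{(\sqrt{e_1}-\sqrt{re_2})^2}{1-r}>0,
\]
and $F(\DD(\e)-e_2,\DD(\e)-e_1)=\DD(\e)$. Both partial derivatives of $F$ exceed $1$. Hence $F(k+1-n,k+1-m)-k=bzR^{1/3}+O(1)$ for some $b>0$. By (F1), the probability above converges to $\P(-\sigma'\chi_2>z)$ for some $\sigma'>0$. Now \eqref{arrival} proves (2) with $\sigma=\tau\sigma'$.
\end{proof}

\section{Random Traveling Waves}\label{sec-waves}

In this section we prove Theorem \ref{thm-tiles}(3), keeping the assumptions of Section \ref{sec-tiles}. The function $B$ will be a Busemann function of $\dd$. The stationary solutions used below are those of \cite{BEGG16}. Trapping a Busemann limit between two stationary solutions is a standard method in last passage percolation (see \cite{GRS17}).

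\begin{lem}\label{lem-busemann}
Let $\p\in(0,1)^2$ satisfy \eqref{curve}. There is a function $B$ of the corner states which almost surely solves \eqref{rec} on $\Z^2$, has increments in $\{0,1\}$, and satisfies
\[
B(\z+\z';\om)=B(\z;\om)+B(\z';\Upsilon_\z\om),\qquad B(\z)=\p\cdot\z+o(|\z|).
\]
Its increments along each row and each column are i.i.d.\ Bernoulli with means $p_1$ and $p_2$, respectively.
\end{lem}

\begin{proof}
By \eqref{curve}, the map \eqref{local} preserves the product of the Bernoulli laws with means $p_1$ and $p_2$. Solve \eqref{rec} in a quadrant, with independent increments of these laws on its two sides. By induction over squares, the increments along every down-right path are again independent with the same laws. The quadrants can therefore be moved consistently toward $(-\infty,-\infty)$.

On an enlarged probability space we obtain a solution $B^\p$ of \eqref{rec} on $\Z^2$, with $B^\p(0)=0$ and the stated laws along rows and columns. Hoeffding's inequality and the Borel--Cantelli lemma give $B^\p(\z)=\p\cdot\z+o(|\z|)$ almost surely. If $\z$ lies in the quadrant $\mathbf v+\Z_+^2$, then by \eqref{rec}
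\begin{equation}\label{var}
B^\p(\z)=\min_{\mathbf w}\big[B^\p(\mathbf w)+\dd(\mathbf w,\z)\big],
\end{equation}
where $\mathbf w\le\z$ runs over the two sides of the quadrant.

In the cone $rx<y<x/r$ we have
\[
\nabla\DD(x,y)=\frac1{1-r}\Big(1-\sqrt{ry/x},\,1-\sqrt{rx/y}\Big).
\]
This parametrizes the part of the curve \eqref{curve} in $(0,1)^2$, with $p_1$ decreasing in $y/x$. Let $\mathbf d(\p)$ be the unit vector at which the gradient is $\p$. Then $\DD(\x)\ge\p\cdot\x$, with equality only on the ray through $\mathbf d(\p)$.

Let $\mathbf v_N\in\Z^2$ be any sequence with $\mathbf v_N/N\to-\mathbf d(\p)$. Let $\p'\ne\p$ be another point of the same arc, and apply \eqref{var} to $B^{\p'}$ with $\mathbf v=\mathbf v_N$ and $\z\in\{0,\e_1,\e_2\}$. By \eqref{shape}, the bracket equals $\DD(-\mathbf w)+\p'\cdot\mathbf w+o(N)$. So the minimizers lie within $o(N)$ of the ray through $-\mathbf d(\p')$. For large $N$, they are on the vertical side if $p_1'>p_1$, and on the horizontal side if $p_1'<p_1$.

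Suppose $p_1'>p_1$, and let $\mathbf w$ be a minimizer for $\z=\e_1$. Paths with steps $\e_1,\e_2,\mathbf1$ can cross only at vertices. So a geodesic of this type from $\mathbf w$ to $\e_1$ shares a vertex with one from $\mathbf v_N$ to $0$. Exchanging their ends, and using \eqref{var}, we get
\[
\dd(\mathbf v_N,\e_1)-\dd(\mathbf v_N,0)\le\dd(\mathbf w,\e_1)-\dd(\mathbf w,0)\le B^{\p'}(\e_1).
\]
For $p'_1<p_1$, a minimizer for $\z=0$ gives the reverse bound $\dd(\mathbf v_N,\e_1)-\dd(\mathbf v_N,0)\ge B^{\p'}(\e_1)$.

The exceptional null sets do not depend on the sequence $\mathbf v_N$, and $B^{\p'}(\e_1)$ has mean $p_1'$. Letting $\p'\to\p$ from both sides, we find that $\dd(\mathbf v_N,\e_1)-\dd(\mathbf v_N,0)$ converges almost surely, to a limit independent of the sequence. This limit is within $|p_1'-p_1|$ of $B^{\p'}(\e_1)$ in $L^1$. The same argument applies to $\e_2$ and, by translation, to every nearest neighbor edge.

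Hence $B(\z)=\lim_N[\dd(\mathbf v_N,\z)-\dd(\mathbf v_N,0)]$ exists and depends only on the corner states. It solves \eqref{rec} and has increments in $\{0,1\}$. The cocycle identity holds because the limit is independent of the sequence. The increments of $B$ are $L^1$ limits of those of $B^{\p'}$, which gives their laws. The asymptotics of $B$ follow as for $B^\p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tiles}{\rm(3)}]
By symmetry we may assume $e_1,e_2\ge0$. If both are positive, take $B$ from Lemma \ref{lem-busemann}. If $\e$ is a coordinate vector, take $B(\z)=\e\cdot\z$. In both cases $B$ changes by at most one along each edge of the graph. Also, every site has a neighbor at which $B$ is smaller by exactly one.

Let $u_k$ solve \eqref{scaled-eqn} for $t>t_k=-k\tau+2\ell$, with $u_k(t_k,\cdot)=U^B(t_k,\cdot)$. Since $U^B$ is a super-solution, $u_{k+1}\le u_k\le U^B$. By parabolic estimates, $u_k$ decreases to a global-in-time solution $u$, which is measurable in $\om$.

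The cocycle identity gives
\[
U^B(t+\tau B(\z;\om),\x+\z;\om)=U^B(t,\x;\Upsilon_\z\om),
\]
and $g$ has the same invariance. This transformation only shifts the index of the sequence $u_k$. Hence (i) holds.

For $u_k$, every site with $B=-k$ is lit at step $-k$. Any site $\z$ with $B(\z)\ge-k$ is joined to such a site by a path of length $B(\z)+k$. By Theorem \ref{thm-graph}(i), $\z$ is lit at step $B(\z)$ for $u_k$, and therefore for $u$. Now \eqref{AW} gives the first limit in (ii). The second follows from $u\le U^B$ and Theorem \ref{thm-graph}(ii). The remaining statements concern $B$ alone. They are contained in Lemma \ref{lem-busemann}, and are immediate for the axis directions.
\end{proof}

\end{document}
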